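# The center of $\overline{\mathscr U}_q\,g\ell(m|n)$ at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the small quantum supergroup $\overline{\mathscr U}_q\,g\ell(m|n)$ for all $m,n\ge1$, at every root of unity $q$ whose square has order $p\ge3$. At odd roots, the center is a space of relative invariants of two orthogonal $p$-component vectors with entries in $\mathbb C[[x,y]]$. At even roots, it is a sum of tensor products of such spaces. The modular group acts by the Weil representation on the components and by linear substitutions of $x$ and $y$. As an application, we find the dimension of the center for $g\ell(m|1)$ when $p\ge m$.

## 1. Introduction

We describe the center $\mathfrak Z$ of the small quantum supergroup $U=\overline{\mathscr U}_q\,g\ell(m|n)$, $m,n\ge 1$, and the action of the modular group on it. Here $q$ is a root of unity of order $N$, and $\zeta=q^2$ has order $p\ge3$. Thus either $N=p$ is odd or $N=2p$.

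Centers of such algebras are the algebraic counterpart of torus amplitudes in logarithmic conformal field theory. The center and its modular group representation are known for $s\ell(2)$ [Ke, FGST] and for $g\ell(1|1)$ [AGPS]. Semikhatov and Tipunin [ST] constructed the projective modules of $\overline{\mathscr U}_q\,s\ell(2|1)$ at $N=2p$ and deduced that its center has dimension $5p^2-p+4$. They asked which features of rank one survive for higher-rank Nichols algebras, and singled out the modular group action as the next problem.

Quantum $s\ell(2|1)$ has since been tied to affine $s\ell(2)$ in [CL], and the blocks of doubles of diagonal Nichols algebras were found in [Va]. For Lie algebras, centers of small quantum groups were linked to diagonal coinvariants in [LQ] and to affine Springer fibers in [BBSV]. We know of no earlier computation of the center for a small quantum supergroup of rank greater than two.

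Our answer uses the following space. Let $L=\mathbb C^p$ and
$$Y=\{(v,w)\in L[[x,y]]\times L^*[[x,y]]\ :\ \langle v,w\rangle=0\}.$$
Let $\mathcal H_{m,n}$ consist of the functions $\Phi$ on $Y$ that are polynomials in finitely many Taylor coefficients and satisfy
$$\Phi(av,bw)=a(0)^m\,b(0)^n\,\Phi(v,w)\qquad\text{for all } a,b\in\mathbb C[[x,y]]^\times .$$
The main result (**5.1**) is
$$\mathfrak Z\cong\mathcal H_{m,n}\quad(N\text{ odd}),\qquad
\mathfrak Z\cong\bigoplus_{k=0}^m\bigoplus_{l=0}^n\bigl(\mathcal H_{k,l}\otimes\mathcal H_{m-k,n-l}\bigr)^{\oplus\binom mk\binom nl}\quad(N\text{ even}).\tag{1.1}$$
The modular transformations come from the action of $SL(2,\mathbb Z)$ on $L$ by the Weil representation and on $(x,y)$ by linear substitutions (**6.2**). For $p\ge m$, we also prove
$$\dim\mathcal H_{m,1}=\frac p{m+1}\binom{(m+1)p}{m}+\frac2{m+1}\binom{(m+1)p}{m-1}.\tag{1.2}$$
For $m=2$, this reproduces the numbers in [ST]. For $m,n\ge2$, the description (1.1) and the modular action are exact, but the closed formula generalizing (1.2) is proved only as a lower bound.

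The proof does not construct the projective modules. We make the cocenter $U/[U,U]$ into a module over $s\ell_p$ with coefficients in Laurent polynomials of two variables. We then identify it with a sum of local Weyl modules in the sense of Feigin and Loktev [FL1].

Several ideas are borrowed. That cocenters of categorical representations are Weyl modules, in one variable, is due to [BHLW, SVV]. Our proof of cyclicity combines the $s\ell(2)$-categorifications of [CR] with the extremal vector argument of [AK]. The realization of dual Weyl modules as functions on jets follows the one-variable picture of [FM].

In Sec. 2, we define the operators on the cocenter. In Sec. 3, we study the spaces $\mathcal H_{m,n}$. Cyclicity is proved in Sec. 4, and the center is found in Sec. 5. The modular group action is treated in Sec. 6 and dimensions in Sec. 7. Two calculations are in the Appendix.

Modules are finitely generated supermodules, and the sign rule applies throughout. In particular, centers, commutators and traces are meant in the super sense.

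## 2. The Hopf superalgebra $U$ and its cocenter

**2.1. The algebra.** Let $\Lambda=\mathbb Z^{m+n}$ have the basis $\epsilon_j$ and the form $(\epsilon_j,\epsilon_k)=\varsigma_j\delta_{jk}$, where $\varsigma_j=1$ for $j\le m$ and $\varsigma_j=-1$ for $j>m$. The positive roots are $\epsilon_j-\epsilon_k$ with $j<k$, and those with $j\le m<k$ are odd. Let $2\rho$ be the sum of the even positive roots minus the sum of the odd ones. Every $(2\rho,\epsilon_j)$ has the parity of $m+n+1$. We set
$$\varepsilon=q^{p(m+n+1)}=\pm1,\qquad I=\{i\in\mathbb C: i^p=\varepsilon\}.$$

The algebra $U$ is generated by the $K_\nu$, $\nu\in\Lambda/N\Lambda$, and by the two Nichols algebras on the Chevalley generators, with the usual cross relations. Its dimension is $N^{m+n}p^{m(m-1)+n(n-1)}4^{mn}$. We use the following standard facts.

(a) $U$ is ribbon (see [AY] for the $R$-matrix). The twist $\theta$ acts on a highest-weight module as $q^{(\lambda,\lambda+2\rho)}$. The braiding $T$ of the vector representation $V$, and that of $V^*$, satisfy $T-T^{-1}=q-q^{-1}$.

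(b) The Verma module $\mathcal V(\lambda)$ has the supercharacter
$$e^\lambda\prod_{\alpha>0\text{ even}}\frac{1-e^{-p\alpha}}{1-e^{-\alpha}}\prod_{\alpha>0\text{ odd}}(1-e^{-\alpha}).$$
It is simple and projective if $q^{(2\lambda+2\rho,\alpha)}$ is not a nontrivial $p$th root of unity for any even $\alpha$, and is not $1$ for any odd $\alpha$ [HY, Va].

(c) $U$ is unimodular, being a quotient of a Drinfeld double by a central group algebra. Its symmetrized integral $\operatorname{t}$ is therefore an even nondegenerate trace. The induced trace on projective modules is compatible with partial quantum traces $\operatorname{ptr}_W$ [BBG].

**2.2. The cocenter.** Let $\mathfrak M=U/[U,U]$. It is spanned by the classes $[P,g]$, where $P$ is projective and $g\in\operatorname{End}P$. The relations are linearity in $g$ and $[P,gg']=\pm[P',g'g]$ for maps between $P$ and $P'$. By (c), the Radford map
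$$\mathbf r:\mathfrak Z\to\mathfrak M^*,\qquad c\mapsto\operatorname{t}(c\,\cdot\,),$$
is an isomorphism of $\mathfrak Z$-modules. It therefore suffices to find $\mathfrak M$.

**2.3. Deformation.** Following [AJS, Va], let $S=\mathbb C[[s_1,\dots,s_{m+n}]]$, with fraction field $\mathbb K$. Define $U_S$ by replacing $K_{\epsilon_j}^N=1$ with $K_{\epsilon_j}^N=e^{Ns_j/2}$. A *graded* $U_S$-module is $\Lambda$-graded, with $K_{\epsilon_j}$ acting in degree $\lambda$ as $q^{(\lambda,\epsilon_j)}e^{s_j/2}$. Such modules can be tensored and braided with graded $U$-modules.

Every projective $U$-module is the reduction of a graded projective $U_S$-module, which is free over $S$. Over $\mathbb K$, all Verma modules are simple and projective, by the criterion in (b). Hence identities between natural transformations built from braidings and dualities can be checked on the $\mathcal V_{\mathbb K}(\lambda)$.

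We define $\widetilde{\mathfrak M}$ in the same way as $\mathfrak M$, using graded projective $U_S$-modules and degree-preserving maps. Tensoring on the right with the even one-dimensional module $\mathbb C_{p\epsilon_j}$ defines operators $z_j$ on $\widetilde{\mathfrak M}$ and on $\mathfrak M$. The power $z_j^{N/p}$ only shifts the grading. Evaluating on the projectives $U_S1_\lambda$, where the $1_\lambda$ are the weight idempotents, we obtain
$$\widetilde{\mathfrak M}/(s_j,\ z_j^{N/p}-1)=\mathfrak M^0,\tag{2.1}$$
where $\mathfrak M^0\subset\mathfrak M$ is the part of $\Lambda$-degree zero.

We write $\mathfrak M=\bigoplus_{\mathbf z}\mathfrak M_{\mathbf z}$ for the decomposition into joint eigenspaces of the $z_j$. There is one summand if $N$ is odd, and $\mathbf z$ ranges over $\{\pm1\}^{m+n}$ if $N$ is even.

Finally, we define
$$\operatorname{ch}:\widetilde{\mathfrak M}\to S[\Lambda],\qquad [P,g]\mapsto\sum_\lambda\operatorname{str}\bigl(g\,|\operatorname{Hom}(\mathcal V_{\mathbb K}(\lambda),P_{\mathbb K})\bigr)\,e^\lambda .$$
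The coefficients do lie in $S$. Indeed, multiplying the sum by the supercharacter of $\mathcal V(0)$, whose leading coefficient is $1$, gives the graded trace of $g$ on $P$.

**2.4. Three families of operators.** Put
$$a_j=(2\lambda+2\rho,\epsilon_j),\qquad \xi_j(\lambda)=q^{a_j}e^{s_j}.$$
For a graded module $W$, let $\boldsymbol\chi_W$ be the central element given by the partial quantum trace over $W$ of the double braiding. It acts on $\mathcal V_S(\lambda)$ by the supercharacter of $W$ evaluated at the $\xi_j(\lambda)$. We apply Newton's formulas to the quantum exterior powers of $V$ and $V^*$. This gives, for each Laurent polynomial $\varphi$, a central element $h(\varphi)$ with the eigenvalues
$$\sum_j\varsigma_j\,\varphi(\xi_j(\lambda)).$$

At $s=0$, this eigenvalue is $\sum_{i\in I}\mu_i\varphi(i)$, where $\mu_i=\sum_{j:\,q^{a_j}=i}\varsigma_j$. We call $\mu\in\mathbb Z^I$ the *content* of $\lambda$. Contents decompose $U$ and $\mathfrak Z$ into sums of ideals, and they decompose $\mathfrak M$ as well.

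Let $\delta_i$ be the basis of $\mathbb Z^I$, and let $\alpha_i=\delta_i-\delta_{\zeta i}$. We call $m\delta_i-n\delta_{i'}$, $i\ne i'$, the *Steinberg contents*. By **2.1**(b), the corresponding ideals of $U$ are semisimple. Their simple modules, taken up to parity, are permuted simply transitively by $p\Lambda/N\Lambda$. Thus each Steinberg content occurs in each $\mathfrak M_{\mathbf z}$ with multiplicity one.

Let $\mathsf F=V\otimes-$ and $\mathsf E=V^*\otimes-$. Let $X\in\operatorname{End}\mathsf F$ be $q^{m-n-1}$ times the double braiding. Let $X'\in\operatorname{End}\mathsf E$ be $q^{n-m-1}$ times the inverse double braiding. On $\mathfrak M$ and $\widetilde{\mathfrak M}$, we define
$$f(\varphi)[P,g]=[\mathsf FP,\ \varphi(X)\circ\mathsf Fg],\qquad e(\varphi)[P,g]=[\mathsf EP,\ \varphi(X')\circ\mathsf Eg],$$
and let $h(\varphi)$ act by multiplication. All these operators commute with the $z_j$.

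The module $\mathsf F\mathcal V_{\mathbb K}(\lambda)$ is the sum of the $\mathcal V_{\mathbb K}(\lambda+\epsilon_j)$, with a parity shift for $j>m$. Comparing twists shows that $X$ acts on the $j$th summand as $q^{\varsigma_j-1}\xi_j(\lambda)$. Likewise, $X'$ acts on the summand $\mathcal V_{\mathbb K}(\lambda-\epsilon_j)$ of $\mathsf E\mathcal V_{\mathbb K}(\lambda)$ as $q^{-\varsigma_j-1}\xi_j(\lambda)$.

To restate this, let $\mathbb V$ have the basis $v_a$, $a\equiv m+n+1 \pmod 2$, and the operators
$$\tau v_a=v_{a+2},\qquad \xi v_a=q^ae^sv_a,\qquad\text{so that}\quad \xi\tau=\zeta\tau\xi .$$
We identify $e^\lambda$ with $v_{a_1}\otimes\dots\otimes v_{a_m}\otimes v^*_{a_{m+1}}\otimes\dots\otimes v^*_{a_{m+n}}$, taking $s=s_j$ in the $j$th factor. Operators on $\mathbb V$ act on this tensor product as a Lie algebra. Then $\operatorname{ch}$ intertwines
$$f(\varphi)\leftrightarrow\tau\varphi(\xi),\qquad e(\varphi)\leftrightarrow\varphi(\xi)\tau^{-1},\qquad h(\varphi)\leftrightarrow\varphi(\xi).\tag{2.2}$$

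**2.4.1. Proposition.** *On $\mathfrak M$, the following relations hold:*
$$[h(\varphi),f(\psi)]=f\bigl((\varphi(\zeta\xi)-\varphi(\xi))\psi\bigr),\qquad [h(\varphi),e(\psi)]=-e\bigl((\varphi(\zeta\xi)-\varphi(\xi))\psi\bigr),$$
$$[e(\psi),f(\varphi)]=h\bigl((\varphi\psi)(\xi)-(\varphi\psi)(\zeta^{-1}\xi)\bigr).$$

For generic $q$, such relations are familiar from the skein algebra of the torus [MS]. We prove them in **A.1**.

**2.5. The toroidal action.** Let $t=\xi^p$, $z=\tau^p$ and $A=\mathbb C[t^{\pm1},z^{\pm1}]$. On $\mathfrak M$, the operators $e(\varphi)$ and $f(\varphi)$ depend only on $\varphi$ modulo a large power of $t-\varepsilon$. Modulo that power, let $1_i$ be the idempotent supported at $\xi=i\in I$. We set
$$e_{i,r}=e(1_it^r),\qquad f_{i,r}=f(1_it^r),\qquad h_{i,r}=[e_{i,0},f_{i,r}].$$
Let $(c_{ij})$ be the Cartan matrix of type $A^{(1)}_{p-1}$. By **2.4.1**, the $h_{i,r}$ commute, and
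$$[h_{i,r},e_{j,r'}]=c_{ij}e_{j,r+r'},\qquad[h_{i,r},f_{j,r'}]=-c_{ij}f_{j,r+r'},\qquad[e_{i,r},f_{j,r'}]=\delta_{ij}h_{i,r+r'}.$$

In the finite-dimensional $s\ell(2)$-module $\operatorname{End}\mathfrak M$, the operator $\operatorname{ad}f_{i,0}$ kills $[e_{i,r},e_{i,r'}]$, which has weight $4$. It also kills $e_{j,r}$ for $j\ne i$, which has weight $c_{ij}$. Therefore
$$[e_{i,r},e_{i,r'}]=0,\qquad(\operatorname{ad}e_{i,0})^{1-c_{ij}}e_{j,r}=0\quad(j\neq i),$$
and similarly for the $f_{i,r}$.

By [MRY], these relations present the universal central extension of $s\ell_p(A)$ modulo one central element. That extension therefore acts on each $\mathfrak M_{\mathbf z}$, with weights given by the contents. The corresponding operators (2.2) are the standard generators of $s\ell_p(A)$, once $\mathbb V$ is written as $L[z^{\pm1}]$ using $p$ consecutive basis vectors.

## 3. Jets of a quadric

In this section, $A$ can be the coordinate ring of any smooth affine surface, and $m,n\ge0$.

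**3.1.** Let $B$ be a finite-dimensional quotient of $A$, and let $L_B=L\otimes B$ and $L^*_B=L^*\otimes B$. Let $Y_B\subset L_B\times L_B^*$ be the complex scheme defined by the $\dim B$ equations $\langle v,w\rangle=0$. Let $Y_B^\circ$ be the open subset where the entries of $v$ generate the unit ideal, and so do those of $w$.

**3.1.1. Proposition.** *The scheme $Y_B$ is reduced, and $Y_B^\circ$ is a dense $SL_p(B)$-orbit. Every regular function on $Y_B^\circ$ is the restriction of a polynomial on $L_B\times L^*_B$.*

*Proof.* Everything factors over the local components of $B$, so we assume that $B$ is local, of dimension $d$.

The equations are submersive on $Y_B^\circ$, which is therefore smooth of dimension $(2p-1)d$. For $(v,w)\in Y_B^\circ$, we extend $v$ to a basis of the free module $\ker w$ and add a vector on which $w$ equals $1$. Since $p\ge3$, we can rescale a middle basis vector to make the determinant $1$. Hence $Y_B^\circ$ is a single orbit.

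Suppose the entries of $v$ generate an ideal of colength $c\ge1$. The ideals of colength $c$ in $\mathbb C[[x,y]]$ form a variety of dimension $c-1$ [Br]. So these $v$ form a set of dimension at most $c-1+p(d-c)$. For each of them, $w$ ranges over a vector space of dimension $pd-(d-c)$. The total dimension is at most
$$(2p-1)d-(p-2)c-1\ \le\ (2p-1)d-2 .$$
The same holds with $v$ and $w$ interchanged.

Every component of $Y_B$ has dimension at least $(2p-1)d$. Thus $Y_B$ is a complete intersection, and the complement of the smooth subset $Y^\circ_B$ has codimension at least two. By Serre's criterion, $Y_B$ is normal, and regular functions extend across that complement. ∎

**3.2. Highest-weight modules.** Let $\mathbf o=(o_1,\dots,o_{m+n})$ be points of $\operatorname{Spec}B$. Let $\mathcal H_{\mathbf o}(B)$ be the space of regular functions on $Y_B$ such that
$$\Phi(av,bw)=\prod_{j\le m}a(o_j)\prod_{j>m}b(o_j)\;\Phi(v,w),\qquad a,b\in B^\times.\tag{3.1}$$
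These spaces increase with $B$. Their union is $\mathcal H_{\mathbf o}=\bigotimes_o\mathcal H_{m_o,n_o}$, where $m_o$ and $n_o$ count the $j\le m$ and the $j>m$ with $o_j=o$.

**3.2.1. Proposition.** *Let $M$ be a finite-dimensional $s\ell_p(A)$-module generated by a vector $u$. Suppose that strictly upper triangular matrices kill $u$, and that*
$$\operatorname{diag}(b_1,\dots,b_p)\,u=\Bigl(\sum_{j\le m}b_1(o_j)-\sum_{j>m}b_p(o_j)\Bigr)u .$$
*Then $M^*$ embeds equivariantly into $\mathcal H_{\mathbf o}$.*

*Proof.* The action factors through some $s\ell_p(B)$. This Lie algebra is perfect and $SL_p(B)$ is simply connected, so the action integrates to a rational representation of $SL_p(B)$.

Let $v_0$ be the first basis vector of $L$, and $w_0$ the last dual basis vector. The middle block $s\ell_{p-2}(B)$ kills $u$, because subtracting one of its simple roots from the highest weight does not give a weight of $M$. Hence the stabilizer of $Bv_0$ and $Bw_0$, which is connected, acts on $u$ through the character in (3.1).

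For $\beta\in M^*$, the formula $\Phi(gv_0,gw_0)=\beta(gu)$ therefore defines a regular function on $Y_B^\circ$ satisfying (3.1). It extends to $Y_B$ by **3.1.1**. It determines $\beta$ because $u$ is cyclic. ∎

**3.3. The dual description.** Consider $\mathcal T_B=L_B^{\otimes m}\otimes L_B^{*\otimes n}$, with tensor products over $\mathbb C$. It is a module over $D=B^{\otimes(m+n)}$, with a compatible action of $\mathfrak S=S_m\times S_n$. The ring $R=D^{\mathfrak S}$ is spanned by the elements $a^{\otimes m}\otimes b^{\otimes n}$ with $a,b\in B^\times$.

Let $\mathcal W_B$ be the span of the tensors $v^{\otimes m}\otimes w^{\otimes n}$ with $(v,w)\in Y_B$. It is an $R$-module, dual to the space of functions of bidegree $(m,n)$ on $Y_B$. Proposition **3.1.1** gives two further descriptions:

- $\mathcal W_B$ is generated over $s\ell_p(B)$ by $v_0^{\otimes m}\otimes w_0^{\otimes n}$.
- $\mathcal W_B$ consists of the $\mathfrak S$-invariant tensors killed by the contractions $L_B\otimes L_B^*\to B$.

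**3.3.1. Lemma.** *Let $\mathfrak m\subset D$ be the maximal ideal of $\mathbf o$, and let $\mathfrak n=\mathfrak m\cap R$. Then*
$$D\mathcal W_B/\mathfrak m\mathcal W_B\ \cong\ \mathcal W_B/\mathfrak n\mathcal W_B\ \cong\ \mathcal H_{\mathbf o}(B)^* .$$

*Proof.* The second isomorphism restates (3.1). The natural map from the middle space to the left one is onto.

For injectivity, suppose that $u\in\mathcal W_B$ equals $\sum d_ku_k$, with $d_k\in\mathfrak m$ and $u_k\in\mathcal W_B$. Choose $d\in D$ equal to $1$ at $\mathbf o$ and to $0$ at the other points of its $\mathfrak S$-orbit. We multiply by $d$ and average over $\mathfrak S$. The averages of the $dd_k$ lie in $\mathfrak n$, and the average of $d$ does not. Hence $u\in\mathfrak n\mathcal W_B$. ∎

In the language of [FL1], we have shown that $\mathcal H_{\mathbf o}^*$ is a local Weyl module of highest weight $m\omega_1+n\omega_{p-1}$ (compare Conjecture 1 there).

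## 4. The cocenter is generated by Steinberg modules

**4.1. Theorem.** *The space $\mathfrak M$ is generated, under the $e_{i,r}$ and $f_{i,r}$, by its subspaces of Steinberg content.*

We let $\mathfrak M'$ be the submodule they generate, and prove $\mathfrak M'=\mathfrak M$ in **4.2**–**4.4**.

**4.2. The categorical action.** Let $\mathsf F_i$ and $\mathsf E_i$ be the generalized $i$-eigenspaces of $X$ and $X'$. They are the components of $\mathsf F$ and $\mathsf E$ that change the content by $-\alpha_i$ and $\alpha_i$. They are therefore exact and biadjoint.

Let $\mathcal C$ be the category of graded $U$-modules whose degree-$\lambda$ part has parity $\sum_{j>m}\lambda_j$. Up to parity, every simple or indecomposable projective $U$-module comes from $\mathcal C$. For $W\in\mathcal C$, put
$$\kappa(W)=\frac{\operatorname{sch}W}{\operatorname{sch}\mathcal V(0)}\prod_{\alpha>0}(1-e^{-p\alpha}).$$
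By **2.1**(b), this lies in
$$\mathbb C[\Lambda]=L^{\otimes m}\otimes L^{*\otimes n}\otimes\mathbb C[z_1^{\pm1},\dots,z_{m+n}^{\pm1}].\tag{4.1}$$

The map $\kappa$ is injective on the Grothendieck group. It preserves contents, because $\operatorname{sch}W$ is a locally finite combination of Verma supercharacters of the same content. It takes $\mathsf F$ and $\mathsf E$ to $\tau$ and $\tau^{-1}$. Hence it takes $\mathsf F_i$ and $\mathsf E_i$ to the Chevalley generators $f_i=f_{i,0}$ and $e_i=e_{i,0}$ of $s\ell_p[z^{\pm1}]$.

The transformations $X$ and $T$ give an action of the affine Hecke algebra $H_k$ on $\mathsf F_i^k$. So $\mathsf F_i$ and $\mathsf E_i$ form an $s\ell(2)$-categorification in the sense of [CR], after rescaling $T$ and inverting $X$. The same is true with the roles of $V$ and $V^*$ interchanged.

**4.3. Good projective modules.** We call a projective $U$-module $P$ *good* if $[P,g]\in\mathfrak M'$ for all $g\in\operatorname{End}P$. Sums and summands of good modules are good. The class of an endomorphism that factors through a good module lies in $\mathfrak M'$.

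**4.3.1. Lemma.** *If $\mathsf E_i^lP$ is good for all $l\ge0$, then $\mathsf F_i^kP$ is good for all $k\ge0$. The same holds with $\mathsf E_i$ and $\mathsf F_i$ interchanged.*

This is proved in **A.2**.

**4.4. Proof of 4.1.** Suppose some projective module is not good. Among the contents of the indecomposable ones, consider those for which $\sum\mu_i^2$ is largest. Let $\Omega$ be the set of all contents with that value of $\sum\mu_i^2$.

For $\mu\in\Omega$, let $\mathcal N_\mu$ consist of the $W\in\mathcal C$ of content $\mu$ such that $\operatorname{Hom}_U(P,W)=0$ for every good $P$. An indecomposable projective that is not good is not a summand of a good one. Its head therefore gives a nonzero object of some $\mathcal N_\mu$, with $\mu$ not a Steinberg content. We show that this is impossible.

Let $W\in\mathcal N_\mu$, and suppose that $d=\mu_i-\mu_{\zeta i}\ge0$. For $l\ge1$, the contents $\mu+l\alpha_i$ and $\mu-(d+l)\alpha_i$ have larger norm than $\mu$. All projectives with these contents are good. Lemma **4.3.1** now has two consequences.

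1. If $P$ has content $\mu+\alpha_i$, then $\mathsf F_iP$ is good. By adjunction, $\mathsf E_iW=0$.
2. If $P$ is good and has content $\mu-d\alpha_i$, then $\mathsf E_i^dP$ is good. By adjunction, $\mathsf F_i^dW\in\mathcal N_{\mu-d\alpha_i}$.

For $d\le0$, the symmetric statements hold.

Let $\mathcal K_\mu$ be the span of $\kappa(\mathcal N_\mu)$. The reflection operator $\exp(e_i)\exp(-f_i)\exp(e_i)$ acts on a highest-weight vector of weight $d$ as $\pm f_i^d/d!$. Hence these operators permute the $\mathcal K_\mu$, $\mu\in\Omega$.

Every root vector $E_{ab}z^r$, with $a\ne b$ in $I$, is conjugate under them to some $\pm e_i$. It follows that
$$\sum_j z_j^r\,E_{ab}^{(j)}u=0\qquad\text{for all } u\in\mathcal K_\mu \text{ and } r\in\mathbb Z,\ \text{ whenever }\mu_a\ge\mu_b .$$
Here $E^{(j)}_{ab}$ is the matrix unit acting on the $j$th factor of (4.1). The Vandermonde determinant of the $z_j$ is not a zero divisor, so $E^{(j)}_{ab}u=0$ for each $j$.

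Thus the basis vector of $L$ with label $b$ can occur in $u$ only if $\mu_b$ is the strict maximum of $\mu$. Likewise, the basis vector of $L^*$ with label $a$ can occur only if $\mu_a$ is the strict minimum. If $u\neq0$, this forces $\mu=m\delta_b-n\delta_a$ with $a\ne b$, which is a Steinberg content. ∎

**4.5. Corollary.** *Each $\mathfrak M_{\mathbf z}$ is an $s\ell_p(A)$-module generated by its one-dimensional space of highest weight $m\omega_1+n\omega_{p-1}$. Moreover, $\mathfrak M=\mathfrak M^0$.*

*Proof.* The Steinberg contents are conjugate under the Weyl group of $s\ell_p$. So the dominant one generates $\mathfrak M_{\mathbf z}$ over the central extension in **2.5**, and no higher content exists. Central elements then act by scalars. These scalars vanish, because the extension is perfect and $\mathfrak M_{\mathbf z}$ is finite-dimensional.

By (2.1), the subspace $\mathfrak M^0$ is a submodule. It contains the Steinberg classes, so it equals $\mathfrak M$. ∎

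## 5. The center of $U$

**5.1. Theorem.** *Every central element of $U$ has $\Lambda$-degree zero. If $N$ is odd, then $\mathfrak Z\cong\mathcal H_{m,n}$. If $N$ is even, then*
$$\mathfrak Z\cong\bigoplus_{\mathbf z\in\{\pm1\}^{m+n}}\mathcal H_{m_+,n_+}\otimes\mathcal H_{m_-,n_-},$$
*where $m_\pm$ and $n_\pm$ count the signs $\pm$ among the first $m$ and the last $n$ entries of $\mathbf z$. The ideal of $\mathfrak Z$ of content $\mu$ corresponds to the functions that are homogeneous of degree $\mu$ under the diagonal torus of $GL(L)$.*

*Proof.* Fix $\mathbf z$, and let $o_j\in\operatorname{Spec}A$ be the point $t=\varepsilon$, $z=\mathbf z_j$. By **2.2** and **4.5**, it suffices to prove that $\mathfrak M_{\mathbf z}^*\cong\mathcal H_{\mathbf o}$.

For $d\ge1$, take
$$B=A/\bigl((t-\varepsilon)^d,\ (z^{N/p}-1)^d\bigr).$$
Modulo the $s_j^d$ and the $(z_j^{N/p}-1)^d$, the space $S[\Lambda]$ becomes $\mathcal T_B$, and the ring $S[z_j^{\pm1}]$ becomes $D$. Let $\mathcal J\subset\mathcal T_B$ be the image of $\operatorname{ch}$. By (2.1) and **4.5**,
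$$\mathfrak M_{\mathbf z}=\widetilde{\mathfrak M}/(s_j,\ z_j-\mathbf z_j).$$
Hence $\operatorname{ch}$ induces a surjection $\mathfrak M_{\mathbf z}\to\mathcal J/\mathfrak m\mathcal J$.

Choose $\lambda_0$ such that $e^{\lambda_0}=v_0^{\otimes m}\otimes w_0^{\otimes n}$. It has Steinberg content, so $\mathcal V_S(\lambda_0)$ is projective. The image under $\operatorname{ch}$ of the class of its identity map is $e^{\lambda_0}$. By (2.2) and **3.3**, we have $D\mathcal W_B\subset\mathcal J$.

The same class generates $\mathfrak M_{\mathbf z}$, so $\mathcal J=D\mathcal W_B+\mathfrak m\mathcal J$. By Nakayama's lemma, $\mathcal J$ and $D\mathcal W_B$ have the same localization at $\mathfrak m$. With **3.3.1**, we obtain a surjection
$$\mathfrak M_{\mathbf z}\longrightarrow\mathcal H_{\mathbf o}(B)^*\tag{5.1}$$
that intertwines the operators (2.2).

The target of (5.1) is nonzero, so the map is nonzero on the highest-weight line. The diagonal matrices in $s\ell_p(A)$ therefore act on this line as in **3.2.1**. That proposition gives $\dim\mathfrak M_{\mathbf z}\le\dim\mathcal H_{\mathbf o}$. Since $d$ is arbitrary, (5.1) is an isomorphism for large $d$. ∎

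## 6. The modular group action

**6.1.** Let $g$ be the pivotal element and $\mathcal R$ the universal $R$-matrix. The Drinfeld map is
$$\boldsymbol\chi:\mathfrak M^*\to\mathfrak Z,\qquad\beta\mapsto\bigl(\beta(g^{-1}\,\cdot\,)\otimes\operatorname{id}\bigr)(\mathcal R_{21}\mathcal R).$$
It takes convolution to multiplication, and the character of $W$ to $\boldsymbol\chi_W$ [Dr]. The transformations of Lyubashenko and Majid [LM] are, up to conventions and normalization,
$$\mathcal S=\boldsymbol\chi\circ\mathbf r,\qquad\mathcal T=\text{multiplication by }\theta .$$
Let $\mathfrak Z^\circ\subset\mathfrak Z$ be the subalgebra of elements whose action commutes with tensoring by the modules $\mathbb C_{p\epsilon_j}$. For odd $N$, it is the whole center.

We regard $L$ as the irreducible representation of the relations
$$\bar\xi\bar\tau=\zeta\bar\tau\bar\xi,\qquad\bar\xi^{\,p}=\bar\tau^{\,p}=\varepsilon .$$
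There is an operator $S_L$, unique up to a scalar, that conjugates $(\bar\tau,\bar\xi)$ to $(\bar\xi,\bar\tau^{-1})$. Since $(q\bar\tau\bar\xi)^p=q^{p^2}$, there is an operator $T_L$ conjugating $(\bar\tau,\bar\xi)$ to $(q\bar\tau\bar\xi,\bar\xi)$ exactly when $q^{p^2}=\varepsilon$. This condition says that
$$N\text{ is odd}\quad\text{or}\quad p+m+n\text{ is odd}.\tag{6.1}$$
For odd $N$, we have $S_L=(\zeta^{ab})$ and $T_L=\operatorname{diag}(q^{a^2})$, which generate the Weil representation.

On $L[[x,y]]$, we set
$$\Gamma_S=S_L\otimes(x\mapsto-y,\ y\mapsto x),\qquad\Gamma_T=T_L\otimes(x\mapsto x,\ y\mapsto x+y).$$
On $L^*[[x,y]]$, we use the contragredient matrices and the same substitutions. These maps preserve $Y$ and act on $\mathcal H_{m,n}$ by pullback.

**6.2. Theorem.** *There is an isomorphism $\mathfrak Z^\circ\cong\mathcal H_{m,n}$ under which $\mathcal S$ is a nonzero multiple of the pullback by $\Gamma_S$. If (6.1) holds, then $\mathcal T$ preserves $\mathfrak Z^\circ$ and is a nonzero multiple of the pullback by $\Gamma_T$. In that case, $\mathcal S$ and $\mathcal T$ generate a projective representation of $SL(2,\mathbb Z)$.*

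*Proof.* For a graded module $W$, define operators on $\mathfrak M$ by letting $\mathsf A_W$ be multiplication by $\boldsymbol\chi_W$ and setting $\mathsf B_W[P,\gamma]=[W\otimes P,1\otimes \gamma]$. Stars denote their transposes. We first show that
$$\mathbf r\boldsymbol\chi\,\mathsf B_W^*=\mathsf A^*_{W^*}\,\mathbf r\boldsymbol\chi,\qquad\mathbf r\boldsymbol\chi\,\mathsf A_W^*=\mathsf B_W^*\,\mathbf r\boldsymbol\chi .\tag{6.2}$$

The usual trivialization of the free module $W\otimes U$ shows that $\mathsf B_W^*\beta$ is the convolution of $\beta$ with the character of $W^*$. This gives the first identity.

For the second, **2.1**(c) says that $\mathsf B_W^*\mathbf r(c)=\mathbf r(\operatorname{ptr}_Wc)$. The element $\boldsymbol\chi(\beta)$ is represented by a strand encircled by a ring, with $\beta$ applied to the ring. In $\operatorname{ptr}_W\boldsymbol\chi(\beta)$, the closed strand $W$ is a meridian of that ring, and so inserts $\boldsymbol\chi_W$ into it. Thus $\operatorname{ptr}_W\boldsymbol\chi(\beta)=\boldsymbol\chi(\mathsf A_W^*\beta)$, as required.

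Now take $W=\mathbb C_{p\epsilon_j}$. It has trivial double braidings and quantum dimension $\varepsilon$, so $\mathsf A_W=\varepsilon$ and $\mathsf B_W=z_j$. Put $\boldsymbol\varepsilon=(\varepsilon,\dots,\varepsilon)$. The formula for $\mathsf B^*_W\mathbf r$ gives $\mathbf r(\mathfrak Z^\circ)=\mathfrak M^*_{\boldsymbol\varepsilon}$. By (6.2), the map $\mathbf r\boldsymbol\chi$ preserves this space and kills the other $\mathfrak M_{\mathbf z}^*$. It is nonzero, because $\boldsymbol\chi$ takes the counit to $1$.

We choose local coordinates by $t=\varepsilon e^{px}$ and $z=\varepsilon e^{py}$, so that $\xi=\bar\xi e^x$ and $\tau=\bar\tau e^y$. Then (5.1) identifies $\mathfrak M_{\boldsymbol\varepsilon}$ with $\mathcal H_{m,n}^*$. The four operators $\mathsf B_V,\mathsf B_{V^*},\mathsf A_V,\mathsf A_{V^*}$ become the Lie algebra elements $\tau,\tau^{-1},\xi,\xi^{-1}$.

By **2.4.1**, these four operators generate all the $e(\varphi)$ and $f(\varphi)$. By **4.5**, their commutant on $\mathfrak M_{\boldsymbol\varepsilon}$ consists of scalars.

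By (6.2), the transpose of $\mathbf r\boldsymbol\chi$ intertwines $\tau^{\pm1}$ with $\xi^{\pm1}$, and $\xi^{\pm1}$ with $\tau^{\mp1}$. So does the invertible operator induced by $\Gamma_S$. The two are therefore proportional.

Under (6.1), the twist of $\mathbb C_{p\epsilon_j}$ is $q^{p^2}\varepsilon=1$, so $\theta\in\mathfrak Z^\circ$. The balancing axiom and the value $\theta_V=\theta_{V^*}=q^{m-n}$ give
$$\theta f(1)\theta^{-1}=q\,f(\xi),\qquad\theta e(1)\theta^{-1}=q^{-1}e(\xi^{-1}).$$
Thus $\theta$ conjugates $\tau^{\pm1}$ to $(q\tau\xi)^{\pm1}$ and fixes $\xi^{\pm1}$. So does $\Gamma_T$, and these two are proportional as well.

Finally, conjugation by $\Gamma_S$ and $\Gamma_T$ permutes the elements $q^{ab}\tau^a\xi^b$ through the standard action of $SL(2,\mathbb Z)$ on the pairs $(a,b)$. The relations of that group therefore hold up to scalars. ∎

## 7. The dimension of the center

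For variables $\mathbf u=(u_i)_{i\in I}$, let $\mathsf a_{m,k}(\mathbf u)$ be $\frac{k+1}{m+1}$ times the part of degree $m-k$ in $\prod_i(1+u_i)^{m+1}$. The *atypicality* of a content $\mu$ is $\frac12(m+n-\sum|\mu_i|)$. In this section, $m,n\ge0$.

**7.1. Theorem.** *The dimension of the part of content $\mu$ in $\mathcal H_{m,n}$ is at least the coefficient of $\mathbf u^\mu$ in*
$$\sum_{k=0}^{\min(m,n)}\mathsf a_{m,k}(\mathbf u)\,\mathsf a_{n,k}(\mathbf u^{-1}).\tag{7.1}$$
*Equality holds if $\mu$ has atypicality $0$. It also holds if $\mu$ has atypicality $1$ and some $\mu_i$ is zero. In particular,*
$$\dim\mathcal H_{m,0}=\frac1{m+1}\binom{(m+1)p}m,$$
*and (1.2) holds for $p\ge m$.*

We prove this in **7.2** and **7.3**.

**7.2. The lower bound.** The construction is that of [FL2]. Consider $\mathbb C^{m+n}$ with basis $b_{1-n},\dots,b_m$ and the operators $\hat xb_c=cb_c$ and $\hat yb_c=b_{c-1}$, where $b_{-n}=0$. The Lie algebra $g\ell_p(\mathbb C\langle\hat x,\hat y\rangle)$ acts on the exterior algebra of $L\otimes\mathbb C^{m+n}$. Its image consists of all block triangular matrices.

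A wedge monomial is a set of boxes in a table with $p$ rows and columns $1-n,\dots,m$. Let $u$ have a box in the first row of each positive column, and boxes in the first $p-1$ rows of each other column. It is a highest-weight vector.

We filter the module generated by $u$ by the degree in $\hat x$ and $\hat y$. The associated graded module satisfies the hypotheses of **3.2.1**, with $A=\mathbb C[x,y]$ and all $o_j=0$. It remains to find its character.

Its basis is obtained from $u$ by moving boxes within columns or to lower columns. Suppose $m-k$ boxes remain in positive columns. Then there are $n-k$ empty cells in the other columns. The conditions, for each $j\geq 0$, are:

- at most $m-j$ boxes lie in columns $>j$ (for $j\le m$);
- at most $n-j$ empty cells lie in columns $\le-j$ (for $j\le n$).

By the cycle lemma, applied after adding one column, the first condition contributes $\mathsf a_{m,k}(\mathbf u)$ and the second contributes $\mathsf a_{n,k}(\mathbf u^{-1})$. This gives (7.1), with weights taken relative to the table whose nonpositive columns are full.

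**7.3. The upper bound.** Let $\mathrm{DR}_m$ be the quotient of $\mathbb C[x_1,y_1,\dots,x_m,y_m]$ by the ideal generated by the $S_m$-invariants without constant term. We use two results.

- As an $S_m$-module, $\mathrm{DR}_m$ is the permutation module on parking functions, twisted by the sign [Ha]. Equivalently, $W_m=(L^{\otimes m}\otimes\mathrm{DR}_m)^{S_m}$ has the character $\mathsf a_{m,0}$.
- $\mathrm{DR}_m$ has a monomial basis indexed by parking functions, in which the exponent of $y_j$ is the height of car $j$ above the diagonal [CO].

The largest car has height zero exactly when it separates the other cars into two consecutive parking functions. Hence, by Abel's identity,
$$\dim\mathrm{DR}_m/(y_m)\le\sum_{j=0}^{m-1}\binom{m-1}{j}(j+1)^{j-1}(m-j)^{m-j-2}=2(m+1)^{m-2}.\tag{7.2}$$

Put $D_m=(L^{\otimes(m-1)}\otimes\mathrm{DR}_m)^{S_{m-1}}$, on which $x=x_m$ and $y=y_m$ act. Primes denote the analogous objects formed with $L^*$.

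We apply **3.3** with $B$ replaced by $\mathbb C[x,y]$ and all $o_j=0$. This is legitimate because each homogeneous component stabilizes as $B$ grows. Let $\mathcal T^0$ be the part of content $\mu$ in $\mathcal T_B$. Let $\mathcal T^0\to\mathcal T^1$ be the sum of the $mn$ contractions, with kernel $\mathcal K$. Then the part of content $\mu$ in $\mathcal H_{m,n}^*$ is $(\mathcal K/\mathfrak n\mathcal K)^{\mathfrak S}$.

In atypicality $0$, we have $\mathcal T^1=0$. The space is then the $\mu$-part of $W_m\otimes W_n'$, as claimed.

In atypicality $1$, suppose $\mu_i=0$. The label $i$ does not occur in any basis tensor of $\mathcal T^1$. Inserting it at the two contracted positions gives a preimage, so $\mathcal T^0\to\mathcal T^1$ is onto.

The module $\mathcal T^0$ is free over $D$, and $\mathcal T^1$ is a sum of modules resolved by Koszul complexes on two elements. We tensor over $D$ with $D/\mathfrak nD=\mathrm{DR}_m\otimes\mathrm{DR}_n$ and take $\mathfrak S$-invariants. In content $\mu$, this gives the exact sequence
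$$0\to H_1\to\mathcal H_{m,n}^*\to W_m\otimes W'_n\to H_0\to0,\tag{7.3}$$
where $H_\bullet$ is the Koszul homology of $x-x'$ and $y-y'$ on $D_m\otimes D_n'$.

The Euler characteristic of this Koszul complex is zero, so $\dim H_1-\dim H_0=\dim H_2$. Here $H_2$ is the joint kernel of the two operators. Using the bigradings, we can replace them by $\eta x-x'$ and $y-\eta y'$ for any $\eta\ne0$. Letting $\eta\to0$, we obtain, in each content,
$$\dim H_2\le\dim\bigl(\ker(y|D_m)\otimes\ker(x'|D_n')\bigr).$$
By the symmetry between $x$ and $y$, it remains to show that $\ker(y|D_m)$ has the character $\mathsf a_{m,1}$.

This kernel is a polynomial functor of $L$ of degree $m-1$, so we may assume $p\ge m$. For $n=1$, every atypical content then has a zero entry, and $H_2\subset\ker(y|D_m)$. The maps in **7.2** and (7.3) are $s\ell_p$-equivariant. Hence the character of $\ker(y|D_m)$ minus $\mathsf a_{m,1}$ is the character of a polynomial representation of degree $m-1$.

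The multilinear coefficient of $\mathsf a_{m,1}$ is $2(m+1)^{m-2}$. By (7.2), that polynomial representation has no multilinear weight space, and so it is zero. ∎

**7.4. The case $(m,n)=(2,1)$.** Here $W_2=S^2L\oplus(\Lambda^2L\otimes\mathbb C^2)$ and $D_2=L\otimes\mathbb C[x,y]/(x,y)^2$. The sequence (7.3) gives, as a $GL(L)\times SL(2,\mathbb C)$-module,
$$\mathcal H_{2,1}^*\cong\bigl((S^2L\otimes L^*)/L\bigr)\ \oplus\ \bigl(\Lambda^2L\otimes L^*\otimes\mathbb C^2\bigr)\ \oplus\ \bigl(L\otimes S^2\mathbb C^2\bigr).$$
By **6.2**, this determines the modular group representation. The factor $\mathbb C^2$ known from $s\ell(2)$ persists, and its symmetric square also appears.

For $N=2p$, Theorem **5.1** gives
$$\dim\mathfrak Z=2\bigl(\dim\mathcal H_{2,1}+p\dim\mathcal H_{2,0}+2p\dim\mathcal H_{1,1}\bigr)=2p\,(5p^2-p+4).$$
The total degree modulo $2p$ splits $U$ into $2p$ summands of dimension $64p^4$, which are permuted by tensoring with the Berezinian. Each therefore has a center of dimension $5p^2-p+4$. Its atypical ideal has dimension
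$$3p+(3p-2)+2\cdot2p=10p-2 .$$
Both numbers agree with those computed from projective modules in [ST].

## 8. Conclusions

The rank-one pattern of the modular representation persists for every $g\ell(m|n)$. When (6.1) holds, grading $\mathcal H_{m,n}$ by the number of derivatives decomposes $\mathfrak Z^\circ$ into a sum of tensor products. Each has one factor built from the Weil representation and one factor $S^k\mathbb C^2$.

Three points remain open. We have not proved that (7.1) is exact in all contents; this is a case of the dimension conjecture in [FL2], and by **5.1** it no longer involves quantum groups. We have described the multiplication in $\mathfrak Z$ only through its decomposition by contents. The value $p=2$ is excluded, because the codimension estimate in **3.1.1** fails there.

## Appendix A. Proofs and calculation details

**A.1. Proof of 2.4.1.** On $\mathsf FP$, the central element $h(\varphi)$ acts as
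$$\mathsf Fh(\varphi)+\varphi(\zeta X)-\varphi(X).$$
On $\mathsf EP$, it acts as
$$\mathsf Eh(\varphi)+\varphi(X')-\varphi(\zeta X').$$
Both identities hold on the $\mathcal V_{\mathbb K}(\lambda)$, by the eigenvalues found in **2.4**. They give the first two relations.

For the third, let $b:\mathsf{FE}\to\mathsf{EF}$ and $b':\mathsf{EF}\to\mathsf{FE}$ be the braidings of $V$ with $V^*$. Rotating the relation $T-T^{-1}=q-q^{-1}$ shows that $b'-b^{-1}$ factors through the identity functor.

By the hexagon axiom, the outer double braiding on $\mathsf{EF}$ is the inner one on $\mathsf{FE}$, composed with $b$ on the left and $b'$ on the right. The same holds with $\mathsf E$ and $\mathsf F$ interchanged. Hence, modulo sums of transformations that factor through the identity functor, $b$ intertwines the pairs $(X,X')$ on $\mathsf{FE}$ and on $\mathsf{EF}$. Thus
$$b^{-1}\psi(X')\varphi(X)\,b-\varphi(X)\psi(X')=\sum_k\iota_k\pi_k$$
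for some even natural transformations $\pi_k:\mathsf{FE}\to\operatorname{id}$ and $\iota_k:\operatorname{id}\to\mathsf{FE}$.

It follows that
$$[e(\psi),f(\varphi)]\,[P,g]=[P,cg],\qquad c=\sum_k\pi_k\iota_k ,$$
where $c$ is central. The same calculation applies over $S$ and over $\mathbb K$. The eigenvalue of $c$ on $\mathcal V_{\mathbb K}(\lambda)$ can therefore be read off from (2.2). It is that of $h\bigl((\varphi\psi)(\xi)-(\varphi\psi)(\zeta^{-1}\xi)\bigr)$. ∎

**A.2. Proof of 4.3.1.** We omit the index $i$. For a map $u:P\to\mathsf EP'$, let $\hat u:\mathsf FP\to P'$ be its mate under adjunction. Let $\operatorname{ev}:\mathsf{FE}\to\operatorname{id}$ be the counit. Define $\sigma:\mathsf{FE}\to\mathsf{EF}$ by $\hat\sigma=\mathsf F\operatorname{ev}\circ\,T\mathsf E$.

By [CR, Theorem 5.27], on each weight space one of two things happens:

- $\sigma$ and the maps $\operatorname{id}\to\mathsf{EF}$ whose mates are suitable powers of $X$ form an isomorphism $\mathsf{FE}\oplus\operatorname{id}^{\oplus d}\to\mathsf{EF}$; or
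- $\sigma$ is one component of an isomorphism $\mathsf{FE}\to\mathsf{EF}\oplus\operatorname{id}^{\oplus d}$.

In either case, $\sigma$ and those maps are jointly surjective. The mate of $\sigma\circ\mathsf Fu$ is $\mathsf F\hat u\circ T$. By induction on $k$, the module $\mathsf{EF}^kP$ is therefore the sum of an image of $\mathsf F^k\mathsf EP$ and the images of maps $\mathsf F^{k-1}P\to\mathsf{EF}^kP$ whose mates lie in $H_k$.

An endomorphism of $\mathsf F^kP$ is the mate of a map $\mathsf F^{k-1}P\to\mathsf{EF}^kP$. That map lifts along the above surjection, because its source is projective. So the endomorphism is a sum of maps $\gamma\circ\mathsf Fg$, with $\gamma\in H_k$ and $g\in\operatorname{End}\mathsf F^{k-1}P$, and of a map that factors through $\mathsf F^{k+1}\mathsf EP$. Iterating, we obtain
$$\operatorname{End}\mathsf F^kP=H_k\cdot\mathsf F^k(\operatorname{End}P)+\{\text{maps factoring through sums of copies of }\mathsf F^{k+1}\mathsf EP\}.\tag{A.1}$$

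We now use induction on the largest $l$ with $\mathsf E^lP\ne0$. By the induction hypothesis, $\mathsf F^{k+1}\mathsf EP$ is good. So the second term in (A.1) has classes in $\mathfrak M'$.

All the polynomial generators of $H_k$ have the same single eigenvalue on $\mathsf F^kP$. The completion of $H_k$ at such a central character is a matrix algebra over the completed symmetric polynomials [CR, §3.2]. In characteristic zero, each $\gamma\in H_k$ therefore acts as a polynomial in those generators plus a sum of commutators.

Since $H_k$ commutes with $\mathsf F^kg$, the commutators do not contribute to the class $[\mathsf F^kP,\gamma\circ\mathsf F^kg]$. This class is thus a linear combination of the elements $f_{i,r_1}\cdots f_{i,r_k}[P,g]$. They lie in $\mathfrak M'$ because $P$ is good.

The second assertion follows by interchanging $V$ and $V^*$. ∎
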